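\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\epsilon}
\newcommand{\ta}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Rea}{\mathrm{Re}\,}

\begin{document}

\begin{center}
\textbf{\Large The Hadamard Function and the Feynman Propagator \\
up to the Boundary of Asymptotically AdS Spacetimes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.6cm}
\begin{abstract}
For a massive scalar field on any $(d+1)$-dimensional asymptotically anti-de Sitter spacetime with an even Fefferman-Graham metric, we obtain local expansions of the retarded Green function, the Hadamard function and the Feynman propagator which hold to all orders, uniformly up to the conformal boundary. No symmetry is assumed. Each expansion is an angular average of a Hadamard series in a generally non-integer dimension. A state has this form if and only if the response of a detector decays rapidly with its energy gap, uniformly up to the boundary, and we prove that ground states, thermal states and holographic Hadamard states do so. The singularities on the direct and reflected light-cones, the bulk-boundary propagator and the complete local singular expansion of the boundary correlator follow.
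\end{abstract}
\vspace{2cm}
\newpage

In the AdS/CFT correspondence \cite{MGW} the correlators of a boundary operator are rescaled limits of the correlators of a bulk field \cite{BDHM}. Anti-de Sitter space itself describes the vacuum of the boundary theory. Excited states and curved boundaries call for spacetimes which are only asymptotically AdS. To take the boundary limit on such a background one needs a description of the bulk propagators which remains valid as their arguments approach infinity.

In the exact AdS spacetime the propagators are known in closed form \cite{AIS,DVK}. Ryang \cite{R} integrated the Poincar\'e modes in every dimension and expressed the retarded Green function, the Hadamard function and the Feynman propagator through Legendre functions. He found singularities on the light-cone and on a reflected light-cone, and recovered the bulk-boundary propagator and the conformal correlator with a factor $1/2\nu$. Other boundary conditions on the same background were studied in Ref.~\cite{DF}. All these computations depend on the symmetries of AdS.

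Without symmetry less is known. Vasy \cite{V} proved that the Dirichlet problem is well posed and that singularities travel along reflected null geodesics. Wrochna \cite{W} defined holographic Hadamard states by a wave front set condition and proved their existence, and this was extended to other boundary conditions in Ref.~\cite{GW}. These results locate the singularities but do not give their form at the boundary. A local Hadamard form with reflected terms has been obtained for transversal reflections at an ordinary timelike boundary \cite{CDJ}. The conformal boundary is different, since the equation is singular there and the two light-cones merge along rays tangent to it. A construction of the retarded Green function for even metrics was announced in Ref.~\cite{V} as a project of Baskin and Vasy, but we are not aware that it has appeared. Enciso, Uhlmann and Wrochna \cite{EUW} have shown that the Dirichlet-to-Neumann map is, to leading order, a fractional power of the boundary wave operator. They point out that no parametrix is known which describes the interior singularities and the boundary behavior at the same time.

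We will construct such a parametrix for all even metrics and all conformal dimensions above the unitarity bound. The starting point is the old idea that a Bessel operator is a radial Laplacian in a non-integer dimension \cite{WCS}. It has been applied to singular hyperbolic equations \cite{KI} and, for special masses, to the Poincar\'e patch \cite{B}. We will show that the construction of Hadamard and Riesz \cite{BGP} can be carried out in this dimension on a curved background, with coefficients that are smooth up to the boundary. This gives the retarded Green function (\ref{ret}). We will then characterize the states whose two-point function has the corresponding form (\ref{wig}), in analogy with Radzikowski's theorem \cite{Rad}, and obtain their Hadamard function and Feynman propagator. The formulas of Ref.~\cite{R} are the case in which the series stops at its first term. Finally we will extract the singularities and take the boundary limits.

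We consider, near a point of the boundary $z=0$, a metric
\begin{equation}
ds^2=\frac{dz^2+h_{\mu\nu}(z^2,x)dx^{\mu}dx^{\nu}}{z^2},\qquad x=(t,\vec{x}),
\label{met}
\end{equation}
where $h(a,x)$ is a Lorentzian metric in $d\ge2$ dimensions, smooth in $a=z^2$ and $x$ up to $a=0$. The coordinates are chosen so that $\pa_t$ and $dt$ are timelike. The Einstein equations are not imposed. For even $d$ their solutions have this form when the Fefferman-Graham expansion has no logarithm \cite{FG}. Examples are the Ba\~nados geometries \cite{Ban} and the Schwarzschild and Kerr black holes in $AdS_5$.

Let $m^2=\nu^2-d^2/4$ and $\Delta=d/2+\nu$ with $\nu>-1$. With $\Phi=z^{\Delta}v$ we have $(\Box-m^2)\Phi=z^{\Delta+2}Lv$, where
\begin{equation}
L=4a\pa_a^2+4(\nu+1+a\gamma)\pa_a+\Box_h+2\Delta\gamma,\qquad \gamma=\pa_a\ln\sqrt{|h|}.
\label{lop}
\end{equation}
We call a function of $X=(z,x)$ regular if it is smooth in $(a,x)$ up to $a=0$. The boundary condition is that $v$ be regular. It is the Dirichlet condition for $\nu>0$ and the Neumann condition for $-1<\nu<0$. Test functions will be regular functions of compact support, which need not vanish at $z=0$, and distributions will be continuous functionals on them. Functions and kernels are paired by the measure $d\mu=z^{2\nu+1}\sqrt{|h|}\,dzd^dx$, for which $L$ is symmetric. We write $K\simeq\sum_kK_k$ if, for every $l$ and all sufficiently large $n$, the kernel $K-\sum_{k\le n}K_k$ is of class $C^l$ in $(z^2,x,z'^2,x')$ up to $z=0$ and $z'=0$.

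It is useful to regard $z$ as the radius in a plane. The $(d+2)$-dimensional spacetime $M$ with points $\xi=(Z,x)$, $Z\in\mathbb{R}^2$, and metric
\begin{equation}
ds_M^2=dZ^2+h_{\mu\nu}(|Z|^2,x)dx^{\mu}dx^{\nu}
\end{equation}
is smooth, and the conformal boundary has become its axis $Z=0$. We take an $O(2)$-invariant geodesically convex neighborhood of a point of the axis, and in it a relatively compact open causal diamond with tips on the axis. The diamond is globally hyperbolic. We will work in its image $\Omega$ under $z=|Z|$. Two points of $\Omega$ are causally related exactly when they have causally related lifts.

Let $S(\xi,\xi')$ be the squared geodesic interval of $M$, positive at spacelike separation. By Schwarz's theorem \cite{Sch}, a smooth invariant of a compact linear group is a smooth function of the generating polynomial invariants. Hence every smooth $O(2)$-invariant function of $(\xi,\xi')$ is a smooth function of $x,x'$ and
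\begin{equation}
a=|Z|^2=z^2,\qquad b=|Z'|^2=z'^2,\qquad c=Z\cdot Z'=zz'\cos\ta .
\end{equation}
We call such functions invariants. Their derivatives in $a,b,c$ are well defined on the cone $c^2\le ab$, $a,b\ge0$, and are again invariants. The average of an invariant $u$ is
\begin{equation}
\A_{\nu}[u]=N_{\nu}\int_0^{\pi}d\ta\,\sin^{2\nu}\ta\;u,\qquad
N_{\nu}=\frac{\Gamma(\nu+1)}{\sqrt{\pi}\,\Gamma(\nu+\frac12)},
\end{equation}
so that $\A_\nu[1]=1$. Integration by parts gives
\begin{equation}
\A_{\nu}[u]=\A_{\nu+1}\Bigl[u+\frac{c\,\pa_cu}{2\nu+2}\Bigr],\qquad
\pa_a\A_{\nu}[u]=\A_{\nu}[\pa_au]+\frac{b}{4\nu+4}\A_{\nu+1}[\pa_c^2u].
\label{rec}
\end{equation}
The first relation continues $\A=\A_\nu$ analytically to $\Rea\nu>-1$. The second, with its analogue for $\pa_b$, shows that $\A[u]$ is regular in both points, and is $C^l$ if $u$ is $C^{2l+1}$. On invariants we define
\begin{equation}
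\cL=\cL_0+2\Delta\gamma,\qquad \cL_0=\Box_M+4\nu\pa_a ,
\end{equation}
where $\Box_M$ acts on $\xi$ and $\pa_a$ is taken at fixed $b,c$. In polar coordinates $2\pa_a=z^{-1}\pa_z+z^{-2}\cot\ta\,\pa_{\ta}$, so $\cL=L+z^{-2}(\pa_{\ta}^2+2\nu\cot\ta\,\pa_{\ta})$ with $L$ acting at fixed $\ta$. The angular part averages to zero. Thus
\begin{equation}
L\A[u]=\A[\cL u]
\label{int}
\end{equation}
for $\nu>-1/2$, and by continuation for $\nu>-1$.

The retarded Green function will be built from
\begin{equation}
r^{\pm}_{\beta}=\Theta(\pm(t-t'))\frac{(-S)_+^{\beta}}{\Gamma(\beta+1)},
\end{equation}
where $\Theta$ is the Heaviside function. For large $\Rea\beta$ these functions are as differentiable as we wish. Let $\xi_s$, $0\le s\le1$, be the geodesic from $\xi'$ to $\xi$. Then $(\nabla S)^2=4S$, and $\frac12\nabla S\cdot\nabla$ acts along the geodesic as $s\pa_s$. From these relations and (\ref{int}) we find
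\begin{equation}
L\A[ur^{\pm}_{\beta}]=\A[(\cL u)r^{\pm}_{\beta}]
-4\A\bigl[r^{\pm}_{\beta-1}(s\pa_s+\psi+\beta+\Delta)u\bigr],
\qquad \psi=\tfrac14\cL_0S-\Delta-1 .
\label{lur}
\end{equation}
The planes of constant $x$ are flat and totally geodesic, so $S=a+b-2c$ for nearby points with $x=x'$. At $\xi=\xi'$ we therefore have $\pa_aS=1$, as well as $\Box_MS=2(d+2)$, and $\psi$ vanishes. The transport equations
\begin{equation}
(s\pa_s+\psi+k)u_k=\tfrac14\cL u_{k-1},\qquad u_{-1}=0,\qquad u_0(\xi,\xi)=1
\label{tra}
\end{equation}
are then solved by
\begin{equation}
u_0=\exp\Bigl(-\int_0^1\frac{ds}{s}\,\psi(\xi_s,\xi')\Bigr),\qquad
u_k=\frac{u_0}{4}\int_0^1ds\,s^{k-1}\Bigl(\frac{\cL u_{k-1}}{u_0}\Bigr)(\xi_s,\xi').
\label{uk}
\end{equation}
Both $\cL$ and integration along geodesics preserve the class of invariants. Hence every $u_k$ is a real smooth function of $a,b,c,x,x'$, with no inverse powers of $z$ or $z'$.

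We must continue (\ref{lur}) to $\beta=k-\Delta$. Put $Z'=(z',0)$ and write $Z=(Z_1,Z_2)$. The pairing of $\A[ur_\beta^\pm]$ with a test function $f(X)$ is the integral of $fur^{\pm}_{\beta}$ over $M$ with the weight $\frac12N_{\nu}|Z_2|^{2\nu}$. We use normal coordinates $w$ at $\xi'$, with the last one, $w_{\perp}$, in the $Z_2$ direction. The reflection of $Z_2$ is an isometry which fixes $\xi'$ and reverses $w_{\perp}$, so $Z_2/w_{\perp}$ is smooth and positive. Setting $w=\tau(\pm1,\zeta)$ we obtain
\begin{equation}
\int d\mu\,f\A[ur^{\pm}_{\beta}]=\int_0^{\infty}d\tau\,\tau^{2\beta+2\Delta+1}
\int d^{d+1}\zeta\,\frac{N_{\nu}}{2}|\zeta_{\perp}|^{2\nu}
\frac{(1-\zeta^2)_+^{\beta}}{\Gamma(\beta+1)}\,\tilde f(\pm\tau,\tau\zeta).
\label{nor}
\end{equation}
Here $\tilde f(w)$ is $fu(Z_2/w_{\perp})^{2\nu}$ times the volume density. It is smooth in $w,z',x'$, has compact support in $w$, and equals $f(X')u(\xi',\xi')$ at $w=0$. The distributions $|\zeta_{\perp}|^{2\nu}/\Gamma(\nu+\frac12)$ and $(1-\zeta^2)_+^{\beta}/\Gamma(\beta+1)$ are entire in $\nu$ and $\beta$, and are singular on transversal hypersurfaces. So (\ref{nor}) holds for all $\nu>-1$, and the inner integral is entire in $\beta$ and smooth in $\tau$. At $\tau=0$ it is a Dirichlet integral, with the value
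\begin{equation}
\frac{\pi^{(d-1)/2}\Gamma(\nu+1)}{2\Gamma(\beta+\Delta+\frac32)}\tilde f(0).
\end{equation}
It follows that $\A[ur^{\pm}_{\beta}]$ is holomorphic for $\Rea\beta>-\Delta-1$. The pole of the $\tau$ integral gives
\begin{equation}
\lim_{\beta\to-\Delta}4(\beta+\Delta)\A[u_0r^{\pm}_{\beta-1}]=\frac{1}{\kappa}\,\delta(X,X'),
\qquad \kappa=\frac{\pi^{1-d/2}}{\Gamma(\nu+1)},
\end{equation}
where $\delta$ is the kernel of the identity. The terms of (\ref{lur}) now cancel in pairs by (\ref{tra}), and leave
\begin{equation}
L\,\kappa\sum_{k=0}^n\A[u_kr^{\pm}_{k-\Delta}]=-\delta+\kappa\A[(\cL u_n)r^{\pm}_{n-\Delta}].
\label{tel}
\end{equation}
The expression (\ref{nor}) is smooth and even in $z'$, hence regular. Exchanging the two points preserves the class of invariants and interchanges $r^+$ and $r^-$. So these kernels map test functions to regular functions, whichever argument is integrated.

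To pass to an exact solution we adapt the usual argument \cite{BGP}. For large $k$ multiply $u_kr^+_{k-\Delta}$ by $\chi(S/\e_k)$, where $\chi$ is a cutoff equal to one near zero. This changes the term by a smooth function and makes its $C^l$ norm $O(\e_k^{k-\Delta-l})$. If $\e_k\to0$ fast enough, the averaged series defines a kernel $P\simeq\kappa\sum_k\A[u_kr^+_{k-\Delta}]$. By (\ref{tel}), $LP=-1+K$ with a regular kernel $K$ whose derivatives are bounded on $\Omega\times\Omega$. Both $P$ and $K$ vanish unless $X$ is in the causal future of $X'$. The iterated kernels therefore obey $|K^j|\le C^j|t-t'|^{j-1}/(j-1)!$, and $K'=\sum_{j\ge1}K^j$ converges. It is regular because $K'=K+K^2+KK'K$. Then $g_R=P+PK'$ has retarded support and satisfies $Lg_R=-1$. The correction $PK'$ is regular by the mapping property above, since the intermediate point ranges over a compact set. The advanced kernel $g_A$ is constructed in the same way.

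Suppose that a distribution $v$ solves $Lv=0$ and that its support meets the causal past of each compact set in a compact set. Then $v(f)=-v(Lg_Af)=0$ for every test function $f$. So $g_R$ is unique, and the same pairing gives $g_A(X,X')=g_R(X',X)$. We have thus shown that \textit{for every metric (\ref{met}) and every $\nu>-1$ the retarded Green function in $\Omega$, normalized by $(\Box-m^2)G_R=-1$, exists, is unique, and satisfies}
\begin{equation}
\frac{G_R}{(zz')^{\Delta}}=g_R\simeq\frac{\pi^{1-d/2}}{\Gamma(\nu+1)}\sum_{k=0}^{\infty}
\A\Bigl[u_k\,\Theta(t-t')\frac{(-S)_+^{k-\Delta}}{\Gamma(k+1-\Delta)}\Bigr].
\label{ret}
\end{equation}
For $\nu>0$ the product of $z^{\Delta}$ and a test function lies in the energy space $H^1_0$ of Ref.~\cite{V}. The global Dirichlet solutions found there are therefore, after division by $z^\Delta$, solutions in our sense. Near the chosen boundary point, the part of the causal past which is later than the onset of a nearby source has compact closure in $\Omega$. The uniqueness argument then identifies the global Green function with (\ref{ret}) in a smaller diamond.

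Turning to the Hadamard function, we first split the commutator into its frequency parts. For large $\Rea\beta$ let $\sigma_{\beta}=(S+i0(t-t'))^{\beta}$. This equals $S^{\beta}$ for $S>0$, and $e^{\pm i\pi\beta}|S|^{\beta}$ for $S<0$ and $\pm(t-t')>0$. Near a zero of $S$ we replace $t$ by a variable $T$ with $\pa_tT>0$, and treat $a,b,c,\vec{x},x'$ as parameters. At a null separated pair with $\pm(t-t')>0$ we can take $T=\mp S$, because $\pa_t$ is timelike. Then $\sigma_{\beta}=(\mp(T-i0))^{\beta}$. At $\xi=\xi'$ we have $\pa_tS=0$ and $\pa_t^2S=2h_{tt}<0$, and the Morse lemma with parameters gives
\begin{equation}
S=\rho-T^2,\qquad \sigma_{\beta}=\bigl(\rho-(T-i0)^2\bigr)^{\beta}.
\end{equation}
Here $\rho$ is the maximum of $S$ in $t$. It is nonnegative since $S\ge0$ at $t=t'$, so $|\rho-T^2|\ge(\mathrm{Im}\,T)^2$ for complex $T$.

In both cases $\sigma_\beta$ is the boundary value of a function which is holomorphic for $\mathrm{Im}\,T<0$ and entire in $\beta$. This function and each of its parameter derivatives are locally bounded by a power of $1/|\mathrm{Im}\,T|$. Hence $\sigma_{\beta}$ continues to an entire family of distributions in $t$ which depend smoothly on all other variables. Moreover, for any smooth cutoff $\chi$,
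\begin{equation}
\int dt\,\chi\,e^{i\la t}\sigma_{\beta}=O(|\la|^{-\infty})\qquad(\la\to-\infty)
\label{pos}
\end{equation}
locally uniformly, with all parameter derivatives. To see this, extend $t(T)$ and the smooth factors to $T-i\e$ by their Taylor polynomials of order $N$, and apply Stokes' theorem on a thin strip. There $|e^{i\la t}|\le e^{-C|\la|\e}$. The lower edge is exponentially small, and the area term is bounded by a multiple of $\int d\e\,|\la|\e^{N-N_0}e^{-C|\la|\e}$ with $N_0$ fixed and $N$ arbitrary. The same statements hold for $t'$, with $e^{i\la't'}$ and $\la'\to+\infty$. By (\ref{rec}) they carry over to $\A[u\sigma_{\beta}]$, up to the boundary.

We now set
\begin{equation}
F_{\beta}=\Gamma(-\beta)\sigma_{\beta},\qquad
F_j=\frac{(-1)^{j+1}}{j!}S^j\ln\bigl(S+i0(t-t')\bigr)\quad(j=0,1,2,\dots),
\end{equation}
where the second formula replaces the first at its poles. Since $F_j$ is a multiple of $\pa_{\beta}\sigma_{\beta}$ at $\beta=j$, it also obeys (\ref{pos}). For large $\Rea\beta$ the two prescriptions $(S\pm i0(t-t'))^\beta$ differ by $2i\sin\pi\beta\,\Gamma(\beta+1)(r_\beta^+-r_\beta^-)$. After averaging, this identity continues to $\Rea\beta>-\Delta-1$. For real $\beta$ in this range it says $\A[u(F_{\beta}-\bar F_{\beta})]=-2\pi i\A[u(r^+_{\beta}-r^-_{\beta})]$. Hence for
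\begin{equation}
H_n=\frac{\kappa}{2\pi}\sum_{k=0}^n\A[u_kF_{k-\Delta}],\qquad E=g_R-g_A
\end{equation}
we have, for any $l$ and sufficiently large $n$,
\begin{equation}
H_n-\bar H_n+iE\in C^l .
\label{com}
\end{equation}
In particular $E$ is a distribution in either time variable which depends regularly on all the others.

By the two-point function of a state we mean a distribution $W=\langle v(X)v(X')\rangle$ on $\Omega\times\Omega$ with
\begin{equation}
W(Lf,f')=W(f,Lf')=0,\quad W(\bar f,f)\ge0,\quad W(f,f')-W(f',f)=-iE(f,f').
\label{sta}
\end{equation}
Positivity gives $W(\bar f,f')=(\Psi(f),\Psi(f'))$ for a distribution $\Psi$ with values in a Hilbert space. It follows that $\Psi(Lf)=0$ and $W-\bar W=-iE$.

It is enough to smear $\Psi$ in time. Indeed, let $f$ be supported in a compact coordinate box, and let $\vartheta$ be a test function equal to one near the box. From $L(\vartheta g_Rf)=-f+[L,\vartheta]g_Rf$ we get $\Psi(f)=\Psi([L,\vartheta]g_Rf)$. The kernel $[L,\vartheta]g_R(X,X')$ involves only pairs $X\neq X'$, and near such a pair $g_R$ equals either $E$ or zero. Smearing it in $t'$ thus gives a test function of $X$ which depends regularly on the spatial position of $X'$. Writing $y=(z,\vec{x})$, we conclude that for every real cutoff $\chi$ the vector
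\begin{equation}
\Psi_{\la}(y)=\int dt\,\chi(t)e^{i\la t}\Psi(t,y)
\end{equation}
is regular in $y$, and each of its derivatives is bounded by a power of $1+|\la|$. Its squared norm is the response of a detector at $y$ with switching function $\chi$ and gap $\la$ in the time $t$, divided by $z^{2\Delta}$. The condition we impose on the state is
\begin{equation}
\|\Psi_{\la}(y)\|=O(\la^{-\infty})\qquad(\la\to+\infty)
\label{det}
\end{equation}
for every $\chi$, uniformly on every compact set $Y$ with $\mathrm{supp}\,\chi\times Y\subset\Omega$. The set $Y$ may reach $z=0$.

Assume (\ref{det}). On a box, the interpolation inequality $\|\Psi_\la\|_{C^j}^2\le C\|\Psi_\la\|_{C^0}\|\Psi_\la\|_{C^{2j}}$ extends it to all derivatives in $(a,\vec{x})$. Denote by a hat the integral of a kernel against $\chi(t)\chi'(t')e^{i\la t+i\la't'}$. Then $\widehat W=(\Psi_{-\la}(y),\Psi_{\la'}(y'))$, with the respective cutoffs. In the half-plane $\la'\ge\la$ we have
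\begin{equation}
\max(|\la|,|\la'|)=\max(-\la,\la'),
\end{equation}
so $\widehat W$ and its spatial derivatives decrease rapidly there. By (\ref{pos}) the same is true of $\widehat H_n$, and hence of the transform of $D=W-H_n$. The transform of $\bar D$ then decreases rapidly in the opposite half-plane. But $D-\bar D$ is $C^l$ by (\ref{com}). Therefore the spatial derivatives of $\widehat D$ of order $j\le l$ are $O((|\la|+|\la'|)^{j-l})$ in the whole plane, and Fourier inversion gives $D\in C^{l-3}$.

Conversely, suppose that $W-H_n\in C^l$ for any $l$ and large $n$. We have $\|\Psi_{\la}(y)\|^2=\widehat W(-\la,\la)$ at $y'=y$. The contribution of $H_n$ decreases rapidly and that of the remainder is $O(\la^{-l})$, which gives (\ref{det}). Thus \textit{a two-point function (\ref{sta}) satisfies (\ref{det}) if and only if}
\begin{equation}
\frac{\langle\Phi(X)\Phi(X')\rangle}{(zz')^{\Delta}}\simeq
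\frac{1}{2\pi^{d/2}\Gamma(\nu+1)}\sum_{k=0}^{\infty}\A[u_kF_{k-\Delta}].
\label{wig}
\end{equation}
The Hadamard function $G^{(1)}=\langle\{\Phi,\Phi\}\rangle$ and the Feynman propagator $G_F=\frac12G^{(1)}-\frac i2(G_R+G_A)$ of such a state are given by
\begin{align}
\frac{G^{(1)}}{(zz')^{\Delta}}&\simeq\frac{1}{\pi^{d/2}\Gamma(\nu+1)}\sum_{k=0}^{\infty}\A[u_k\,\Rea F_{k-\Delta}],
\label{had}\\
\frac{G_F}{(zz')^{\Delta}}&\simeq\frac{1}{2\pi^{d/2}\Gamma(\nu+1)}\sum_{k=0}^{\infty}
\A\bigl[u_k\bigl(\Rea F_{k-\Delta}-i\pi r^+_{k-\Delta}-i\pi r^-_{k-\Delta}\bigr)\bigr].
\label{fey}
\end{align}
Away from coincident points the inner bracket in (\ref{fey}) is $\Gamma(\Delta-k)(S+i0)^{k-\Delta}$, or its logarithmic version. The state enters only through the regular remainder.

To verify (\ref{det}) for the usual states it suffices to prove
\begin{equation}
\Bigl\|\int dz\,d^{d-1}x\,z^{2\nu+1}\varphi(y)\Psi_{\la}(y)\Bigr\|\le C_N\la^{-N}\|\varphi\|_{C^l}
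\label{wea}
\end{equation}
for one $l$, all $N$, and all regular $\varphi$ supported in a given compact set. For we may take for $\varphi$ a nonnegative bump of radius $\e$ about $y$ with unit weighted integral. This gives $\|\Psi_{\la}(y)\|\le C\e\la^{p}+C_N'\la^{-N}\e^{-q}$ with fixed $p,q$, and $\e$ can be any negative power of $\la$.

If $h$ is independent of $t$ and the state is stationary, the square of the left side of (\ref{wea}) is $\int|\hat\chi(\la+\omega)|^2dm_{\varphi}(\omega)$, where $m_\varphi$ is the positive spectral measure of the spatially smeared field. Continuity of $W$ bounds $m_{\varphi}([\omega,\omega+1])$ by $C(1+|\omega|)^{2l}\|\varphi\|_{C^l}^2$. For $\omega<0$ the measure vanishes in a ground state, and is exponentially small in a thermal state by the KMS relation. So (\ref{wea}) holds in both cases, as one expects from the corresponding result without boundary \cite{SV}.

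Now take $\nu>0$ and a holographic Hadamard state. Such states exist on every asymptotically AdS spacetime with compact slices and a time function which runs monotonically over $\mathbb{R}$ along each reflected null geodesic \cite{W}. They are defined using b-pseudodifferential operators, which are built on $z\pa_z$ and $\pa_x$, with covectors $k_zdz/z+k_\mu dx^\mu$. The requirement is $\mathrm{WF}'_b(\Lambda^{\pm})\subset\dot{\mathcal N}^{\pm}\times\dot{\mathcal N}^{\pm}$. Here $\Lambda^{\pm}$ are the two-point function and its transpose, and $\dot{\mathcal N}^{\pm}$ are the halves of the compressed characteristic set. The half $\dot{\mathcal N}^{+}$ carries the waves $e^{-i\omega t}$ with $\omega>0$, so $k_t<0$ on it. The requirement implies that $B^*\Lambda^+B$ maps the b-Sobolev space $H^{-1,-N}_{0,b}$ to its dual for every $N$, if $B$ is compactly supported and its microsupport misses $\dot{\mathcal N}^+$.

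In (\ref{wea}) the field $\Phi$ is smeared with $f_{\la}=z^{\Delta+2}|h|^{-1/2}\chi e^{i\la t}\varphi$. Choose an operator $Q$ whose symbol is supported in a cone $k_t\le-C|k|$ and, for large $|k|$, equals one near $\dot{\mathcal N}^+$ over a neighborhood of the support of $f_\la$. In $Qf_{\la}$ each integration by parts in time gains a factor $(\la+|k|)^{-1}$ and does not differentiate $\varphi$. So all b-Sobolev norms of $Qf_\la$ are $O(\la^{-\infty})\sup|\varphi|$. To the rest we apply the mapping property, with $B$ a localization of $1-Q$, and note that the $H^{-1,-N}_{0,b}$ norm of $f_{\la}$ is $O(\la^{-N})\sup|\varphi|$. This proves (\ref{wea}). Hence every holographic Hadamard state has the form (\ref{wig}) near each boundary point at which the metric is (\ref{met}).

We can now compare with the exact AdS spacetime. For the Poincar\'e metric $M$ is flat and $S=2zz'(V-\cos\ta)$, with $V=((x-x')^2+z^2+z'^2)/2zz'$. Then $\psi=0$, $u_0=1$ and all other $u_k$ vanish. Expanding in $\cos\ta/V$ for $V>1$ we find
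\begin{align}
(zz')^{\Delta}H_0&=\frac{\Gamma(\Delta)(2V)^{-\Delta}}{2\pi^{d/2}\Gamma(\nu+1)}\,
{}_2F_1\Bigl(\frac{\Delta}{2},\frac{\Delta+1}{2};\nu+1;\frac{1}{V^2}\Bigr)\nonumber\\
&=\frac{e^{-i\pi(d-1)/2}}{(2\pi)^{(d+1)/2}}(V^2-1)^{-\frac{d-1}{4}}Q^{\frac{d-1}{2}}_{\nu-\frac12}(V),
\label{ads}
\end{align}
which is the spacelike propagator of Ref.~\cite{R} for both even and odd $d$. The three regions $V>1$, $|V|<1$ and $V<-1$ of that paper are those in which $S$ is positive for all $\ta$, changes sign, or is negative for all $\ta$. The function called retarded there is $(G_R+G_A)/2$ in our notation.

The two light-cones arise in the same way for a general metric. Take $\Omega$ small, so that $\pa_cS<0$, and let $z,z'>0$ and $t>t'$. As $\ta$ runs from $0$ to $\pi$, $S$ increases from $S_{\rm dir}$ to $S_{\rm ref}$. These are the squared intervals of the direct and the reflected geodesic of $dz^2+h$. With $S$ as integration variable in the average, only the end points can produce singularities. Modulo smooth functions they are evaluated by the beta integrals
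\begin{align}
\int_0dp\,\frac{p^{\alpha-1}}{\Gamma(\alpha)}F_{\beta}(S_{\rm dir}+p)&=F_{\beta+\alpha}(S_{\rm dir}),\nonumber\\
\int_0dp\,\frac{p^{\alpha-1}}{\Gamma(\alpha)}F_{\beta}(S_{\rm ref}-p)&=e^{-i\pi\alpha}F_{\beta+\alpha}(S_{\rm ref}),
\end{align}
which are cut off smoothly at large $p$ and continued in $\alpha$ and $\beta$. Near the ends $p\sim zz'|\pa_cS|(1\mp\cos\ta)$, and the Taylor expansion of the integrand gives $\alpha=\nu+\frac12,\nu+\frac32,\dots$. The leading singularities of $\langle\Phi\Phi\rangle$ are therefore
\begin{equation}
\frac{(zz')^{\frac{d-1}{2}}}{4\pi^{\frac{d+1}{2}}}
\Bigl[A_{\rm dir}F_{\frac{1-d}{2}}(S_{\rm dir})+e^{-i\pi(\nu+\frac12)}A_{\rm ref}F_{\frac{1-d}{2}}(S_{\rm ref})\Bigr],
\label{two}
\end{equation}
where $A_{\rm dir}$ and $A_{\rm ref}$ are the values of $u_0|\pa_cS/2|^{-\nu-1/2}$ at $\ta=0$ and $\ta=\pi$. Both are positive, so the singular support is exactly the union of the two cones. The phase of the reflection does not depend on the metric. The higher terms of (\ref{two}) in general contain growing powers of $1/zz'$, and the separation into two cones then fails at the boundary.

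The expansion (\ref{wig}) has no such defect. Its terms are distributions in $t$ which depend regularly on $z'$, so the boundary limit is obtained by setting $b=c=0$, where the average is trivial. For $\mathcal{O}=\lim_{z\to0}z^{-\Delta}\Phi$ we have
\begin{equation}
\frac{\langle\Phi(z,x)\mathcal{O}(x')\rangle}{z^{\Delta}}\simeq\frac{1}{2\pi^{d/2}\Gamma(\nu+1)}
\sum_{k=0}^{\infty}u_kF_{k-\Delta}\Big|_{b=c=0}.
\label{bb}
\end{equation}
The first term is $u_0\sigma_{-\Delta}$ multiplied by $\frac{1}{2\nu}\Gamma(\Delta)/\pi^{d/2}\Gamma(\nu)$. Thus the factor $1/2\nu$ of Ref.~\cite{R} is the same for all metrics (\ref{met}) and all states obeying (\ref{det}).

The coincidence limit gives the expectation value of $\Phi^2$. In any dimension its difference between two such states is $z^{2\Delta}$ times a regular function. To find the value itself in the simplest case, take $d=2$, $\nu>0$ and $\Omega$ small, and split the points at fixed $x$. Their geodesic distance is $\ell=|\ln(z/z')|$, and $S=2zz'(\cosh\ell-\cos\ta)$. Since $\pa_aS=1$ and $\Box_MS=2(d+2)+O(|Z-Z'|^2)$, we have $u_0=1+O(S)$. So the two-point function differs from (\ref{ads}), which is here $e^{-\nu\ell}/4\pi\sinh\ell$, by $(zz')^{\Delta}\A[O(S^{-\nu})]$. This is bounded by a multiple of $zz'\A[(1-\cos\ta)^{-\nu}]$, which is finite. Subtracting $1/4\pi\ell$ and letting $\ell\to0$ we obtain
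\begin{equation}
\langle\Phi^2\rangle=-\frac{\nu}{4\pi}+O(z^2).
\end{equation}
The vacuum value of Ref.~\cite{R} is therefore the boundary value for all these metrics and states.

Setting also $a=0$ in (\ref{bb}) gives the boundary correlator. Write $h=h_0+z^2h_2+\cdots$. The axis of $M$ is totally geodesic, so $S$ reduces to the squared interval $S_0$ of $h_0$, and
\begin{equation}
\langle\mathcal{O}(x)\mathcal{O}(x')\rangle\simeq\frac{1}{2\pi^{d/2}\Gamma(\nu+1)}
\sum_{k=0}^{\infty}u_k(x,x')F_{k-\Delta}(S_0).
\label{oo}
\end{equation}
Short-distance expansions of conformal correlators on curved backgrounds have been developed with the ambient metric \cite{PSW}. The expansion (\ref{oo}) holds at finite separation along the light-cone and has a controlled remainder. Its leading coefficient can be found in closed form. At $Z'=0$ the operator $\cL$ reduces to (\ref{lop}), so on the axis
\begin{equation}
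\psi=\tfrac14(\Box_{h_0}S_0-2d)+(\nu+1)(\pa_aS-1).
\end{equation}
In (\ref{uk}) the first term produces the square root of the van Vleck determinant $\mathcal{D}$ of $h_0$. The $Z$ component of $\nabla S=2s\dot\xi_s$ gives $\pa_aS=s\dot J/J$, where $J$ solves the geodesic equation for $Z$, linearized about the boundary geodesic $x_s$. Hence
\begin{equation}
u_0(x,x')=\frac{\mathcal{D}^{1/2}}{J(1)^{\nu+1}},\qquad
\ddot J=h_2(\dot x_s,\dot x_s)J,\quad J(0)=0,\quad\dot J(0)=1.
\label{jac}
\end{equation}
In global AdS a null ray with time lapse $\tau$ has $J(1)=\sin\tau/\tau$ and $\mathcal{D}=(\tau/\sin\tau)^{d-2}$. Then $u_0=(\tau/\sin\tau)^{\Delta}$, in agreement with the correlator $(2\cos\tau-2\cos\phi)^{-\Delta}$ at angular separation $\phi\to\tau$. For a Ba\~nados geometry the equation for $J$ is Hill's equation, and (\ref{jac}) is the factor familiar from the heavy-light Virasoro vacuum block \cite{FKW}.

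The higher coefficients probe the metric further from the boundary. Suppose $h=\eta+z^{2j}h_{2j}+\cdots$ with $j\ge2$. Put $\Delta x=x-x'$ and $I(s)=h_{2j}(x_s)(\Delta x,\Delta x)$. At $Z'=0$ the equation $(\nabla S)^2=4S$ gives
\begin{equation}
S=\Delta x^2+a+a^jS_j+O(a^{j+1}),\qquad S_j=\int_0^1ds\,s^{2j}I(s),
\end{equation}
and so $\psi=j(j+\nu)a^{j-1}S_j+O(a^j)$. For $k\le j-1$ the transport equations imply $u_k=\delta_{k0}+a^{j-1-k}e_k+O(a^{j-k})$, where
\begin{equation}
(\Delta x\cdot\pa_x+2j-2-k)e_k=(j-k)(j-k+\nu)e_{k-1},\qquad e_{-1}=-S_j.
\end{equation}
If $I=s^p$ on the segment, $\Delta x\cdot\pa_x$ acts as $p+2$, and $e_{j-1}=-(\nu+1)_j\,j!\,(j+p)!/(2j+p+1)!$, with $(\nu+1)_j$ the rising factorial. Each step is linear and continuous in $I$, so approximation by polynomials gives on the boundary $u_k=\delta_{k0}$ for $k<j-1$ and
\begin{equation}
u_{j-1}(x,x')=-(\nu+1)_j\int_0^1ds\,s^j(1-s)^j\,h_{2j}(x_s)(\Delta x,\Delta x).
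\end{equation}
For an Einstein metric $2j=d$, and $h_d$ is proportional to the boundary stress tensor \cite{FG}. This is then the stress tensor term known from the light-cone operator product expansion \cite{HKT} and, for a black brane, from Ref.~\cite{FH}. It provides a check on (\ref{uk}), which determines all the later terms as well.

We have expressed the retarded Green function, the Hadamard function and the Feynman propagator near the boundary through one sequence of smooth coefficients, computed along the geodesics of an auxiliary spacetime with one more dimension. The direct and reflected light-cones are the two ends of an angular average. At the boundary the average collapses, and the same series becomes the bulk-boundary propagator and the boundary correlator. Even and odd dimensions need no separate treatment.

Our results are local and rely on the evenness of the metric. They do not cover Robin boundary conditions, or rays which have passed a caustic. They also exclude black holes in $AdS_4$, where the $z^3$ term makes $M$ non-smooth and where we expect (\ref{oo}) to proceed in half-integer powers of $S_0$. Within the even class, a natural next step is to use (\ref{had}) to find the expansion of the renormalized stress tensor near the boundary of a time-dependent background.

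\end{document}
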